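# Finiteness theorems for distributive idempotent residuated lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated distributive lattice-ordered band satisfies the ascending chain condition. The proof combines a description of the multiplication in terms of prime filters with Friedman's gap version of Kruskal's tree theorem. We deduce that the variety of distributive idempotent residuated lattices has the finite embeddability property, as does every subvariety axiomatized without residuals. In particular, positive relevance logic with the mingle axiom is decidable. Finally, we show that idempotence is the exact threshold among the potency laws: for each $n\ge 2$, the equational theory of commutative distributive $n$-potent residuated lattices is undecidable.

## 1. Introduction

A *residuated lattice* $\mathbf A=\langle A,\wedge,\vee,\cdot,\backslash,/,\mathrm e\rangle$ consists of a lattice and a monoid on the same set, together with two divisions for which the conditions $ab\le c$, $b\le a\backslash c$, and $a\le c/b$ are equivalent. It is *distributive* if its lattice is, *$n$-potent* if it satisfies $x^{n+1}\approx x^n$, and *idempotent* if it is $1$-potent. These algebras are the models of substructural logics (see [11]). A class of algebras has the *finite embeddability property* (FEP) if each finite partial subalgebra of a member embeds into a finite member. A finitely axiomatized class with the FEP has a decidable universal theory.

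For idempotent residuated lattices, the FEP has been obtained from structure theorems that rest on some form of linearity. Raftery [19] proved that the variety generated by commutative idempotent chains is locally finite. Hsieh and Raftery [16] treated the commutative semiconic case. Gil-Férez, Jipsen, and Metcalfe [13] treated noncommutative chains and, more generally, *conservative* algebras, in which $ab\in\{a,b\}$. Proof-theoretic methods give the FEP for all commutative idempotent residuated lattices [2] and for the variety defined by $x^2\le x$ [15], but the finite lattices they produce need not be distributive.

Distributivity is a serious obstacle. Commutative distributive residuated lattices satisfying $x\le x^2$ algebraize the positive relevance logic $\mathbf R^+$ (with fusion and the constant $\mathrm t$), which Urquhart [21] proved undecidable. The word problem for distributive residuated lattices is undecidable [9], and so is the logic of bunched implications [12]. The FEP is known for distributive varieties that are integral [10], or in which multiplication also distributes over meets and suitable knotted and commutation laws hold [5].

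Adding the mingle axiom $p\to(p\to p)$ to $\mathbf R^+$ makes its algebras idempotent. In the presence of an involutive negation, this forces the subdirectly irreducible algebras to be chains and yields the decidable logic $\mathbf{RM}$ [6]. Without negation there is no such collapse, since every Brouwerian algebra is a model. To our knowledge, neither the FEP nor decidability has been settled for distributive idempotent residuated lattices, commutative or not. The aim of this paper is to establish both.

In Section 3, we describe the multiplication of an arbitrary distributive lattice-ordered band by two binary relations on its prime filters (Theorem 3.3). In Section 4, we use this description to prove our main structural result, an analogue of Hilbert's basis theorem: every finitely generated distributive lattice-ordered band satisfies the ascending chain condition (Theorem 4.4).

In Section 5, we deduce the FEP for every class of distributive idempotent residuated lattices defined by positive universal sentences in $\{\wedge,\vee,\cdot,\mathrm e\}$ (Theorem 5.3). Hence $\mathbf R^+$ with mingle, its noncommutative version, and the logic of bunched implications with idempotent multiplication are all decidable (Corollary 5.4). We also record the FEP for all idempotent residuated lattices, listed as open in [13] (Proposition 5.5).

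In Section 6, we show that these results fail at the next potency law (Theorem 6.2). For $n\ge1$, the logic $\mathbf R^+$ extended by $x^{n+1}\le x^n$ is therefore decidable if and only if $n=1$ (Corollary 6.3).

## 2. Preliminaries

By an *$\ell$-band* we mean an algebra $\mathbf D=\langle D,\wedge,\vee,\cdot\rangle$ in which $\langle D,\wedge,\vee\rangle$ is a *distributive* lattice and $\cdot$ is an associative, idempotent operation that distributes over $\vee$ on both sides. The $\{\wedge,\vee,\cdot\}$-reduct of a distributive idempotent residuated lattice is an $\ell$-band. We do not assume that multiplication distributes over $\wedge$.

**Lemma 2.1.** *For all elements $x,y,z$ of an $\ell$-band:*

(i) $x\wedge y\le xy\le x\vee y$.

(ii) $xzy\le xy\vee z$.

*Proof.* Part (i) follows by squaring $x\wedge y$ and $x\vee y$, and does not need distributivity (cf. [13, Lemma 2.1]). For (ii), we have $xzy\le x(z\vee y)\le x\vee z\vee xy$ and, symmetrically, $xzy\le y\vee z\vee xy$. By distributivity, $xzy\le (x\wedge y)\vee z\vee xy=xy\vee z$. ∎

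A *filter* of a distributive lattice is a nonempty up-set closed under meets. An up-set $U$ is *prime* if $x\vee y\in U$ implies $x\in U$ or $y\in U$. A prime filter is called a *point*, and the whole lattice counts as a point. We use the prime filter theorem in the following form.

> **(PF)** If $F$ is a filter and $U\supseteq F$ is a prime up-set, then there is a point $p$ with $F\subseteq p\subseteq U$.

The next lemma is immediate from Lemma 2.1. We refer to its second assertion as *deletion*.

**Lemma 2.2.** *Every point $p$ of an $\ell$-band is closed under products. If a product of at least two factors lies in $p$ and one factor does not lie in $p$, then the product obtained by deleting that factor lies in $p$.*

**Example 2.3.** The subsets of $\mathbb N$ form a commutative distributive idempotent residuated lattice under $X\cdot Y=\{\max(x,y):x\in X,\ y\in Y\}$. Let $E$ and $O$ be the sets of even and odd numbers. Define $X_0=E$ and $X_{k+1}=E\cap(E\cdot(O\cap(O\cdot X_k)))$. Then $X_k$ is the set of even numbers $\ge 2k$. So a two-generated $\ell$-band can be infinite and can fail the descending chain condition.

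Let $\mathsf{IdRL}$, $\mathsf{DIdRL}$, and $\mathsf{DRL}_n$ be the varieties of idempotent, distributive idempotent, and distributive $n$-potent residuated lattices. A letter $\mathsf C$ indicates commutativity, and $\mathsf{Sem}$ indicates the subvariety generated by chains. Table 1 places our results among the known ones.

| Variety | FEP | Universal theory |
|---|---|---|
| $\mathsf{SemCIdRL}$ | yes [19] | decidable |
| $\mathsf{SemIdRL}$ | yes [13] | decidable |
| $\mathsf{CIdRL}$ | yes [2] | decidable |
| $\mathsf{IdRL}$ | yes (Prop. 5.5) | decidable |
| $\mathsf{DIdRL}$, $\mathsf{CDIdRL}$ | yes (Thm. 5.3) | decidable (Cor. 5.4) |
| $\mathsf{DRL}_n$, $\mathsf{CDRL}_n$ for $n\ge2$ | no (Cor. 6.3) | undecidable (Thm. 6.2) |

*Table 1. Varieties of idempotent and potent residuated lattices.*

## 3. Distributive lattice-ordered bands

In this section, we describe the multiplication of an $\ell$-band $\mathbf D$ in terms of its points. For a point $p$, define
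$$L(p)=\{y: yx\in p\text{ for all }x\in p\},\qquad R(p)=\{y: xy\in p\text{ for all }x\in p\},$$
$$M(p)=L(p)\cap R(p),\qquad N(p)=L(p)\cup R(p).$$
All four sets are up-sets containing $p$. Since $p$ is closed under meets, finitely many failures of the defining conditions have a common witness $x\in p$. In particular, $L(p)$ and $R(p)$ are prime.

**Lemma 3.1.** *Let $p$ and $q$ be points of $\mathbf D$.*

(i) *$y\in N(p)$ if and only if $xyx\in p$ for all $x\in p$.*

(ii) *$L(p)$ and $R(p)$ are comparable, so $\{M(p),N(p)\}=\{L(p),R(p)\}$.*

(iii) *If $K$ is one of $L(p),R(p),M(p),N(p)$, and $q\subseteq K$ but $q\not\subseteq p$, then $N(q)\subseteq K$.*

*Proof.* (i) The forward direction holds because $p$ is closed under products. If $y\notin N(p)$, choose $x\in p$ with $xy\notin p$ and $yx\notin p$. Then $xyx=(xy)(yx)\le xy\vee yx$, so $xyx\notin p$.

(ii) Suppose that $y\in L(p)\setminus R(p)$ and $z\in R(p)\setminus L(p)$. Then $y,z\notin p$. For $x\in p$, we have $x(zy)x=(xz)(yx)\in p$, so $zy\in N(p)$ by (i). If $zy\in R(p)$, deleting $z$ shows that $y\in R(p)$. If $zy\in L(p)$, deleting $y$ shows that $z\in L(p)$. Both are contradictions.

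(iii) By (ii) and symmetry, we may assume that $K=R(p)$. Choose $z\in q\setminus p$ and let $y\in N(q)$. Then $zyz\in q\subseteq R(p)$, so $xzyz\in p$ for all $x\in p$. Deleting $z$ twice gives $xy\in p$. ∎

The intersection of a chain of points containing a filter $F$ is again a point. Hence every point containing $F$ includes a point that is *minimal over* $F$.

**Lemma 3.2.** *Let $q$ be a point minimal over a filter $F$, and let $y\in D$.*

(i) *If $fy\in F$ for all $f\in F$, then $y\in R(q)$.*

(ii) *If $yf\in F$ for all $f\in F$, then $y\in L(q)$.*

(iii) *If $fyf\in F$ for all $f\in F$, then $y\in N(q)$.*

*Proof.* Let $x\in q$. The ideal generated by $x$ and $D\setminus q$ meets $F$, since otherwise (PF) would give a smaller point over $F$. So there is $f\in F$ such that $f\le x$, or $f\le x\vee z$ for some $z\notin q$. We must show that $xy$, $yx$, or $xyx$, respectively, lies in $q$. If $f\le x$, this follows by monotonicity, so assume the second alternative.

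For (i), $fy\in q$ implies $xy\in q$ or $zy\in q$. In the latter case $y\in q$ by deletion, and again $xy\in q$. Part (ii) is symmetric.

For (iii), one of $xyx$, $xyz$, $zyx$, $zyz$ lies in $q$. By deletion, so does one of $xyx$, $xy$, $yx$, $y$. In each case $xyx\in q$. ∎

We can now replace the usual ternary relation between prime filters by the two binary relations $r\subseteq L(q)$ and $r\subseteq R(q)$. A related description was obtained in [1] for the subclass of unary-determined algebras.

**Theorem 3.3.** *Let $p$ be a point of an $\ell$-band. Then $xy\in p$ if and only if there are points $q\subseteq p$ and $r$ such that*
$$\big(x\in q\text{ and }y\in r\subseteq R(q)\big)\quad\text{or}\quad\big(y\in q\text{ and }x\in r\subseteq L(q)\big).$$

*Proof.* Either alternative gives $xy\in q\subseteq p$. Conversely, let $q\subseteq p$ be minimal over the principal filter of $xy$. Since $(xy)y=xy=x(xy)$, Lemma 3.2 gives $y\in R(q)$ and $x\in L(q)$. Also, $xy\le x\vee y$ implies $x\in q$ or $y\in q$. The point $r$ is now supplied by (PF). ∎

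For the rest of this section and throughout the next, we assume that $\mathbf D$ is generated by a finite set $G$. The *label* of a point $p$ is $\lambda(p)=p\cap G$. It is nonempty, because every element lies below $\bigvee G$. The following lemma is the key to the finiteness results: inside $M(p)$, inclusion in $p$ is decided by labels alone.

**Lemma 3.4.** *Let $p$ and $q$ be points of $\mathbf D$.*

(i) *If $q\subseteq M(p)$ and $\lambda(q)\subseteq\lambda(p)$, then $q\subseteq p$.*

(ii) *If $q\subseteq p$ and $\lambda(q)=\lambda(p)$, then $N(q)\subseteq N(p)$.*

*Proof.* (i) Fix $p$. We prove by induction on a term $t$ over $G$ that $t\in q$ implies $t\in p$, simultaneously for all $q$ satisfying the hypotheses. Generators, meets, and joins are immediate.

Let $t=xy$. By Theorem 3.3 and symmetry, we may assume that there is a point $q'\subseteq q$ with $x\in q'$ and $y\in R(q')$. If $q'\subseteq p$, then $xy\in p$. Otherwise $y\in R(p)$, by Lemma 3.1(iii). The induction hypothesis for $q'$ gives $x\in p$, so again $xy\in p$.

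(ii) Let $y\in N(q)$. By symmetry, assume that $y\in R(q)$. Since $p\subseteq N(p)$, we may also assume that $y\notin p$. Put $z=\bigwedge\lambda(p)$. Then $z\in q$, so $zy\in q\subseteq p$. Hence
$$F=\{f\in D: xzyx\le f\text{ for some }x\in p\}$$
is a filter contained in $p$. Let $r\subseteq p$ be minimal over $F$.

If $x,x'\in p$ and $x''=x\wedge x'$, then both $(x'zyx')x$ and $x(x'zyx')$ lie above $x''zyx''$. So $p\subseteq M(r)$, by Lemma 3.2(i) and (ii). Moreover, $zyz\in F\subseteq r$ and $y\notin r$, so $z\in r$. Thus $\lambda(r)=\lambda(p)$, and part (i) gives $p\subseteq r$. Therefore $p$ itself is minimal over $F$.

Finally, for $t=xzyx$, idempotence gives
$$tyt=xz(yx)(yx)zyx=x(zyx)(zyx)=t.$$
Hence $fyf\in F$ for all $f\in F$, and $y\in N(p)$ by Lemma 3.2(iii). ∎

## 4. The ascending chain condition

In this section, we witness the membership of an element in a point by a finite tree and compare these trees by the following theorem. A *coloured tree* is a finite rooted tree whose vertices are coloured from a fixed finite linearly ordered set.

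**Theorem 4.1** (Friedman; see [20]). *For every infinite sequence $T_1,T_2,\dots$ of coloured trees, there are $i<j$ and an injective map $\varphi\colon T_i\to T_j$ that preserves colours and the ancestor relation and satisfies the following gap condition: if $v$ is a child of $u$, then every vertex strictly between $\varphi(u)$ and $\varphi(v)$ has colour at least that of $v$.*

Number the subsets of $G$ by distinct natural numbers, so that a proper subset always receives a smaller number. The *rank* $\rho(p)$ of a point $p$ is the number of $\lambda(p)$. Points of equal rank thus have equal labels, and $q\subseteq p$ implies $\rho(q)\le\rho(p)$.

**Lemma 4.2.** *Let $p_0,\dots,p_k$, with $k\ge1$, be points such that $p_{i+1}\subseteq N(p_i)$ and $\rho(p_i)\ge\rho(p_0)$ for all $i<k$.*

(i) *$p_k\subseteq N(p_0)$.*

(ii) *If $p_1\subseteq M(p_0)$ and $\rho(p_i)>\rho(p_0)$ for $0<i<k$, then $p_k\subseteq M(p_0)$.*

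(iii) *If $\lambda(p_k)\subseteq\lambda(p_0)$, and $p_{i+1}\subseteq M(p_i)$ for every $i<k$ with $\rho(p_i)=\rho(p_0)$, then $p_k\subseteq p_0$.*

*Proof.* (i) Suppose inductively that $p_i\subseteq N(p_0)$, where $0<i<k$. If $p_i\not\subseteq p_0$, then $N(p_i)\subseteq N(p_0)$ by Lemma 3.1(iii). If $p_i\subseteq p_0$, then the two points have the same rank, and Lemma 3.4(ii) gives the same inclusion. So $p_{i+1}\subseteq N(p_0)$.

(ii) Here $p_i\not\subseteq p_0$ for $0<i<k$. So $p_i\subseteq M(p_0)$ implies $p_{i+1}\subseteq M(p_0)$, by Lemma 3.1(iii).

(iii) Cut the sequence at each index $i<k$ with $\rho(p_i)=\rho(p_0)$. Every piece satisfies the hypothesis of (ii). Its first point has label $\lambda(p_0)$, and the label of its last point is contained in $\lambda(p_0)$. By (ii) and Lemma 3.4(i), the last point of each piece is contained in the first. ∎

Define the *side* $\sigma(p)$ of a point to be *right* if $N(p)=R(p)$, and *left* otherwise. By Lemma 3.1(ii), the side tells us which of $L(p),R(p)$ is $N(p)$; the other is then $M(p)$.

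A *diagram* is a finite rooted tree in which each vertex $v$ carries a point $p_v$ and each edge has type $N$, $I$, or $M$, subject to two conditions.

- **(D1)** If $v$ is a child of $u$, then $p_v\subseteq N(p_u)$, $p_v\subseteq p_u$, or $p_v\subseteq M(p_u)$, according as the edge has type $N$, $I$, or $M$.
- **(D2)** If an $M$-edge leaves $u$, then $u$ is entered by an $I$-edge from a vertex that also carries $p_u$.

A *realization* of a diagram is a family of points $q_v$ that satisfies (D1) and has $\lambda(q_v)=\lambda(p_v)$ and $\sigma(q_v)=\sigma(p_v)$ for every vertex $v$.

**Lemma 4.3.** *If $t\in p$, then there is a diagram whose root carries $p$ such that, in every realization, the point at the root contains $t$.*

*Proof.* We use induction on a term for $t$. For a generator, take a single vertex. For a join, take the diagram of a joinand lying in $p$. For a meet, attach the two diagrams by $I$-edges to a new root carrying $p$.

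Let $t=xy$. By Theorem 3.3, we may assume that $x\in q\subseteq p$ and $y\in r\subseteq R(q)$; the other case is treated in the same way with $L$ in place of $R$. Take a path of two $I$-edges whose vertices carry $p,q,q$, starting at the root. Attach two diagrams to its last vertex $u$:

- the diagram for $x\in q$, by an $I$-edge;
- the diagram for $y\in r$, by an $N$-edge if $\sigma(q)$ is right and by an $M$-edge if $\sigma(q)$ is left.

Conditions (D1) and (D2) hold. In any realization, $x\in q_u$ by the induction hypothesis. Since $\sigma(q_u)=\sigma(q)$, also $y\in R(q_u)$. So $xy$ lies in $q_u$, and hence in the point at the root. ∎

**Theorem 4.4.** *Every finitely generated $\ell$-band satisfies the ascending chain condition.*

*Proof.* Suppose that $t_0<t_1<t_2<\cdots$. For each $j\ge1$, choose a point containing $t_j$ but not $t_{j-1}$, and let $T_j$ be a diagram for $t_j$ and this point, as in Lemma 4.3. It suffices to find $i<j$ such that the point at the root of $T_j$ contains $t_i$.

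Give each root the *weight* $-1$. Give a child $v$ of $u$ the weight
$$w(v)=\begin{cases}3\rho(p_u)&\text{if the edge has type }N,\\ 3\rho(p_u)+1&\text{if it has type }I,\\ 3\rho(p_u)+2&\text{if it has type }M.\end{cases}$$
Colour $v$ by $\langle w(v),\lambda(p_v),\sigma(p_v)\rangle$. Order the finitely many colours linearly, comparing weights first. Let $\varphi\colon T_i\to T_j$ be given by Theorem 4.1. Only roots have weight $-1$, so $\varphi$ maps root to root. We claim that the points $p_{\varphi(v)}$ form a realization of $T_i$. Labels and sides are preserved, so only (D1) needs to be checked.

Let $v$ be a child of $u$ in $T_i$, and put $m=\rho(p_u)$. Let $\varphi(u)=s_0,\dots,s_k=\varphi(v)$ be the connecting path in $T_j$, and write $p_l$ for the point at $s_l$. Then $\rho(p_0)=m$ and $p_{l+1}\subseteq N(p_l)$ for $l<k$. By the gap condition, each of $s_1,\dots,s_k$ has weight at least $w(v)\ge 3m$. Hence $\rho(p_l)\ge m$ for $l<k$, and Lemma 4.2 applies. We distinguish the type of the edge from $u$ to $v$.

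- *Type $N$.* Lemma 4.2(i) gives $p_k\subseteq N(p_0)$.

- *Type $I$.* The weights of $s_1,\dots,s_k$ are at least $3m+1$. So an edge of the path that leaves a vertex $s_l$ of rank $m$ has type $I$ or $M$, and in both cases $p_{l+1}\subseteq M(p_l)$. Also $\lambda(p_k)=\lambda(p_v)\subseteq\lambda(p_u)=\lambda(p_0)$. Lemma 4.2(iii) gives $p_k\subseteq p_0$.

- *Type $M$.* The weights of $s_1,\dots,s_k$ are at least $3m+2$. So every edge of the path that leaves a vertex of rank $m$ has type $M$. In particular, $p_1\subseteq M(p_0)$. If $\rho(p_l)=m$ for some $0<l<k$, then (D2) yields $w(s_l)=3m+1$, a contradiction. Lemma 4.2(ii) gives $p_k\subseteq M(p_0)$.

This proves the claim. By Lemma 4.3, the point at the root of $T_j$ contains $t_i$. ∎

## 5. The finite embeddability property

We now pass from the ascending chain condition to finite algebras. The general plan, which obtains both chain conditions in a quotient by applying a well-quasi-order to elements and to contexts, goes back to Blok and van Alten [4]; see [10] for the distributive setting. Here the contexts form an $\ell$-band themselves, so Theorem 4.4 serves for both purposes. We write $[x]$ for the congruence class of $x$.

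**Theorem 5.1.** *Let $\mathbf D$ be a finitely generated $\ell$-band and let $B\subseteq D$ be finite. Then $\mathbf D$ has a congruence $\theta$ such that $\mathbf D/\theta$ is finite and*
$$[x]\le[b]\iff x\le b\qquad\text{for all }x\in D,\ b\in B.$$

*Proof.* Let $\mathbf P\le\mathbf D^D$ be the algebra of unary polynomial functions of $\mathbf D$. It is an $\ell$-band generated by the identity map and finitely many constant maps. By Theorem 4.4, every ideal of $\mathbf P$ is principal and ascending chains of ideals stabilize.

For $x\in D$ and $b\in B$, the set $J_b(x)=\{\pi\in P:\pi(x)\le b\}$ is an ideal of $\mathbf P$. Define
$$x\mathrel\theta y\iff J_b(x)=J_b(y)\text{ for all }b\in B.$$
Since $P$ is closed under composition, $\theta$ is a congruence. If $[x]\le[b]$, then $x\mathrel\theta x\wedge b$. The identity map belongs to $J_b(x\wedge b)$, hence to $J_b(x)$, so $x\le b$. The converse is clear.

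An ascending sequence in $\mathbf D/\theta$ lifts, by taking joins, to one in $\mathbf D$. It therefore stabilizes by Theorem 4.4. A descending sequence lifts, by taking meets, to a sequence $x_1\ge x_2\ge\cdots$ in $\mathbf D$. Polynomials are order-preserving, so $J_b(x_1)\subseteq J_b(x_2)\subseteq\cdots$ for each of the finitely many $b\in B$. These chains stabilize, and hence so does the sequence $[x_1],[x_2],\dots$.

Thus $\mathbf D/\theta$ satisfies both chain conditions. Being modular, it has finite length, and a distributive lattice of finite length is finite. ∎

To recover residuals we need an absorbing least element. The following device is adapted from the proof of [13, Theorem 5.1].

**Lemma 5.2.** *Let $\mathbf A$ be an idempotent residuated lattice and let $B$ be a finite subset containing $\mathrm e$. Then there is $\bot\in A$ such that every $x$ in the $\{\wedge,\vee,\cdot\}$-subalgebra generated by $B\cup\{\bot\}$ satisfies $\bot\le x$ and $x\bot=\bot=\bot x$.*

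*Proof.* Put $\top=\bigvee B$, $m=\bigwedge B$, and $\bot=\top\backslash(m/\top)$. Since $\mathrm e\le\top$, we have $\bot\le\top\bot\top\le m$. By Lemma 2.1(i), the subalgebra lies in the interval $[\bot,\top]$. Moreover, $\top(\top\bot\top)\top=\top\bot\top\le m$, so $\top\bot\top\le\bot$. The claim follows. ∎

**Theorem 5.3.** *Let $\mathsf K$ be a class defined relative to $\mathsf{DIdRL}$ by positive universal sentences in the language $\{\wedge,\vee,\cdot,\mathrm e\}$. Then $\mathsf K$ and the variety it generates have the FEP. This remains true if the signature is expanded by a Heyting implication, lattice bounds, or finitely many further constants.*

*Proof.* Let $B$ be a finite subset of $\mathbf A\in\mathsf K$. We may assume that $B$ contains all constants. Let $\mathbf D$ be the $\ell$-band generated by $B\cup\{\bot\}$, with $\bot$ as in Lemma 5.2, and let $\mathbf E=\mathbf D/\theta$ be given by Theorem 5.1.

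The multiplication of the finite algebra $\mathbf E$ has identity $[\mathrm e]$, distributes over binary joins, and has the least element $[\bot]$ as a zero. It is therefore residuated. The lattice of $\mathbf E$ is finite and distributive, so it also has a Heyting implication. Positive universal sentences are preserved by subalgebras and homomorphic images, so the resulting algebra belongs to $\mathsf K$.

The map $b\mapsto[b]$ is injective on $B$ and preserves $\wedge$, $\vee$, $\cdot$, and the constants. If $a,b,c\in B$ and $c=a\backslash b$ in $\mathbf A$, then for every $x\in D$,
$$[a][x]\le[b]\iff ax\le b\iff x\le c\iff[x]\le[c].$$
Hence $[a]\backslash[b]=[c]$. The same argument applies to $/$ and to the Heyting implication. So $\mathsf K$ has the FEP.

By Jónsson's Lemma, the subdirectly irreducible members of the generated variety lie in $\mathsf K$. The elements of a finite partial subalgebra are separated by finitely many subdirectly irreducible quotients, so the variety has the FEP as well. ∎

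Taking $\mathsf K$ to be the class of chains recovers the FEP for $\mathsf{SemIdRL}$ from [13]. Taking no axioms, or just commutativity, gives the following.

**Corollary 5.4.** *The varieties $\mathsf{DIdRL}$ and $\mathsf{CDIdRL}$ have decidable universal theories, as does every subvariety defined by finitely many equations in $\{\wedge,\vee,\cdot,\mathrm e\}$. In particular, each of the following logics is complete with respect to finite algebras and has a decidable finitary consequence relation:*

(i) *$\mathbf R^+$ with mingle;*

(ii) *the distributive full Lambek calculus with contraction and mingle;*

(iii) *the logic of bunched implications, commutative or not, with idempotent multiplication.*

Without distributivity, meets need not be computed as in the original algebra, and the argument becomes much shorter. The next observation may well be folklore, but it fills an entry left open in [13, Table 1].

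**Proposition 5.5.** *$\mathsf{IdRL}$ has the FEP.*

*Proof.* With $B$ and $\bot$ as in Lemma 5.2, let $C$ be the closure of $B\cup\{\bot\}$ under $\vee$ and $\cdot$. Its elements are joins of products of generators. Finitely generated bands are finite [14], so $C$ is finite. Since $\bot$ is an absorbing least element, $C$ carries an idempotent residuated lattice. Any meet or residual of elements of $C$, computed in $\mathbf A$, that lies in $C$ is also their meet or residual in $C$. ∎

Distributivity in Corollary 5.4 cannot be weakened to modularity. Any bounded lattice, with join as multiplication and a new absorbing least element adjoined, is a commutative idempotent residuated lattice. The equational theory of modular lattices is undecidable [8].

## 6. Potent residuated lattices

In this section, we show that idempotence cannot be weakened to $2$-potence, even in the presence of commutativity and $x\le x^2$. We use a tiling argument, extracting a grid from prime filters in the manner of [17, 12]. The new ingredient is a $2$-potent algebra that contains the grid. It is a modification of Lyndon's algebras of projective geometries [18], which also underlie Urquhart's proof.

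Let $W$ be the vector space over the two-element field with basis $o,h_1,h_2,\dots,v_1,v_2,\dots$. For $a,b\in W$, define
$$a\circ b=\begin{cases}\{a+b\}&\text{if }a=0\text{ or }b=0,\\ W&\text{if }a=b\ne0,\\ \{a,b,a+b\}&\text{otherwise.}\end{cases}$$
For $X,Y\subseteq W$, let $X\cdot Y$ be the union of all $a\circ b$ with $a\in X$ and $b\in Y$.

**Lemma 6.1.** *With this product and identity $\{0\}$, the subsets of $W$ form a commutative distributive residuated lattice $\mathbf W$ satisfying $x\le x^2$ and $x^3\approx x^2$.*

*Proof.* Let $a,b,c$ be nonzero. If they are linearly dependent, then $a=b$ or $c\in a\circ b$, and $(a\circ b)\cdot\{c\}=W$. If they are independent, then $(a\circ b)\cdot\{c\}$ consists of the seven nonzero vectors of their span. This description is symmetric in $a,b,c$, so the commutative product is associative. It preserves arbitrary unions and is therefore residuated. Finally, $X^2=X^3=W$ whenever $X$ contains a nonzero vector, and the remaining two sets are idempotent. ∎

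**Theorem 6.2.** *Every variety $\mathsf V$ of distributive residuated lattices that contains $\mathbf W$ has an undecidable quasi-equational theory. If $\mathsf V$ is commutative and $n$-potent for some $n$, then its equational theory is undecidable.*

*Proof.* It is undecidable whether a finite nonempty set $\Theta$ of Wang tiles tiles $\mathbb N^2$ [3]. By König's Lemma, it does so if and only if it tiles every finite square.

Take variables $h,v,f,n_{ij},t^\tau_{ij}$, where $\tau\in\Theta$ and the subscripts are read modulo $3$. Write $z_{ij}=\bigvee_\tau t^\tau_{ij}$. Let $Q_\Theta$ be the quasi-equation with conclusion $z_{00}\le f$ and the following premises, for all $i,j$:

1. $hv\approx vh$, $\ hf\le f$, and $vf\le f$;
2. $z_{ij}\le hz_{i+1,j}\wedge vz_{i,j+1}$;
3. $hz_{i+1,j+1}\le z_{i,j+1}\vee n_{ij}$ and $z_{ij}\wedge vn_{ij}\le f$;
4. $t^\tau_{ij}\wedge ht^{\tau'}_{i+1,j}\le f$ if $\tau'$ cannot be placed to the right of $\tau$, and $t^\tau_{ij}\wedge vt^{\tau'}_{i,j+1}\le f$ if $\tau'$ cannot be placed above $\tau$.

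We show that $Q_\Theta$ fails in $\mathsf V$ if and only if $\Theta$ tiles $\mathbb N^2$.

*Suppose that $Q_\Theta$ fails in a distributive residuated lattice*, and fix $k$. We construct points $p_{ij}$, for $0\le i,j\le k$, such that
$$z_{ij}\in p_{ij},\qquad f\notin p_{ij},\qquad hp_{i+1,j}\subseteq p_{ij},\qquad vp_{i,j+1}\subseteq p_{ij},$$
whenever the indices are in range. If $p$ is a point, then $\{y:hy\in p\}$ is a prime up-set. So by (PF), any filter $F$ with $hF\subseteq p$ extends to a point $q$ with $hq\subseteq p$. By premise 1, $f\notin p$ implies $f\notin q$. The same holds for $v$.

Choose $p_{00}$ containing $z_{00}$ but not $f$. Premise 2 then supplies $p_{10},\dots,p_{k0}$ and $p_{k1},\dots,p_{kk}$. We fill in the other points row by row, from right to left. Given $p_{ij}$, $p_{i+1,j}$, and $p_{i+1,j+1}$, we have
$$vh\,p_{i+1,j+1}=hv\,p_{i+1,j+1}\subseteq p_{ij}.$$
The up-set generated by $hp_{i+1,j+1}$ is a filter, so it extends to a point $p_{i,j+1}$ with $vp_{i,j+1}\subseteq p_{ij}$. By premise 3, this point contains $z_{i,j+1}$ or $n_{ij}$. The second alternative would give $z_{ij}\wedge vn_{ij}\in p_{ij}$ and hence $f\in p_{ij}$. So $z_{i,j+1}\in p_{i,j+1}$, as required.

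For each $i,j$, choose $\tau$ with $t^\tau_{ij}\in p_{ij}$. By premise 4, these choices tile the square.

*Conversely, suppose that a tiling of $\mathbb N^2$ is given.* Put
$$g(a,b)=o+h_1+\dots+h_a+v_1+\dots+v_b.$$
In $\mathbf W$, interpret $h$ as $H=\{h_1,h_2,\dots\}$, $v$ as $V=\{v_1,v_2,\dots\}$, and $f$ as $\emptyset$. Let $t^\tau_{ij}$ be the set of all $g(a,b)$ such that $(a,b)\equiv(i,j)\pmod 3$ and $(a,b)$ carries $\tau$. Let $n_{ij}=(H\cdot z_{i+1,j+1})\setminus z_{i,j+1}$.

If $Y$ is a set of nonzero vectors disjoint from $H$, then
$$H+Y\subseteq H\cdot Y\subseteq H\cup Y\cup(H+Y),$$
and likewise for $V$. Premises 1 and 2 and the first half of premise 3 are now immediate. For premise 4, note that $g(a,b)\in H+g(a',b')$ forces $b'=b$ and $a'=a\pm1$, and the residues modulo $3$ select $a'=a+1$. The vertical case is the same.

For the second half of premise 3, suppose that $g(a,b)\in z_{ij}\cap(V\cdot n_{ij})$. Then $g(a,b)$ is $c$ or $v_l+c$ for some $l$ and some $c\in n_{ij}$ involving $o$. The $v$-part of such a $c$ is $v_1+\dots+v_{b'}$ with $b'\equiv b+1\pmod3$. This forces $g(a,b)=v_l+c$ and $b'=b+1$. But then $c=g(a,b+1)\in z_{i,j+1}$, contradicting the definition of $n_{ij}$.

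So all premises hold, while $g(0,0)\in z_{00}\setminus f$. Hence $Q_\Theta$ fails in $\mathbf W$.

Finally, let $\mathsf V$ be commutative and $n$-potent. Write the premises of $Q_\Theta$ as inequations $r_l\le s_l$, and put $d=\mathrm e\wedge\bigwedge_l(r_l\backslash s_l)$. By the local deduction theorem for commutative residuated lattices (see [11]), $Q_\Theta$ holds in $\mathsf V$ if and only if $d^mz_{00}\le f$ holds in $\mathsf V$ for some $m$. By $n$-potence, we may take $m=n$. ∎

Combining this with Section 5 gives a complete classification of the potency laws.

**Corollary 6.3.** *For $n\ge1$, the following are equivalent:*

(i) *$n=1$;*

(ii) *$\mathsf{DRL}_n$ has the FEP;*

(iii) *$\mathsf{DRL}_n$ has a decidable universal theory;*

(iv) *$\mathsf{CDRL}_n$ has the FEP;*

(v) *$\mathsf{CDRL}_n$ has a decidable equational theory;*

(vi) *$\mathbf R^+$ extended by $x^{n+1}\le x^n$ is decidable.*

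*Proof.* For $n=1$, use Theorem 5.3 and Corollary 5.4. For $n\ge2$, the varieties in question are finitely axiomatized and contain $\mathbf W$, so Theorem 6.2 refutes (ii)–(vi). ∎

Two questions remain. First, Theorem 4.1 gives no useful bound on the size of countermodels, and we do not know the complexity of the theories in Corollary 5.4. Second, $\mathbf W$ satisfies $x^m\le x^n$ for all $m\ge1$ and $n\ge2$, so none of these inequations yields a decidable distributive word problem, while $x^m\le\mathrm e$ is the integral case of [10]. The inequations $x^m\le x$ with $m\ge2$, taken without $x\le x^2$, are not covered by our results.
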